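\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\act}{\mathit{Act}}
\newcommand{\rate}{\mathbf{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\prob}{\mathit{Pr}}
\newcommand{\gate}[1]{\langle #1\rangle}
\DeclareMathOperator*{\opt}{opt}
\begin{document}

\title{One Timeout Makes Time-Bounded Reachability in CTMDPs Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Time-bounded reachability in continuous-time Markov decision processes has optimal schedulers with finitely many switching points, and its threshold problem is decidable if Schanuel's conjecture holds.
We show that a single timeout destroys both properties.
With one restartable timer that expires after one time unit, every optimal scheduler may have to switch infinitely often while it waits for the first transition.
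Moreover, it is \emph{undecidable} whether the goal can be reached within two time units with probability at least $\frac12$, or with probability greater than $\frac12$, even for a bounded number of locations.
Undecidability carries over to ordinary finite CTMDPs with one fixed, time-bounded response property.
It also carries over to time-bounded reachability in $1\frac12$-player stochastic timed games. This proves a conjecture of Akshay, Bouyer, Krishna, Manasa, and Trivedi, and does so with a single clock.
\end{abstract}

\section{Introduction}

Continuous-time Markov decision processes (CTMDPs) describe systems in which a controller reacts to events that occur after exponentially distributed delays.
Their basic optimisation problem is \emph{time-bounded reachability}: find a scheduler that makes it as likely (or as unlikely) as possible to enter a goal region before a deadline.

The solutions of this problem are well behaved.
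Miller~\cite{Miller} proved that finitely many switching points suffice for optimal control, and Rabe and Schewe~\cite{RS} established \emph{finite optimal control} for general schedulers and for two-player Markov games.
Comparing the value with a rational threshold is decidable for Markov chains~\cite{Aziz}.
For CTMDPs, Majumdar, Salamati, and Soudjani~\cite{MSS} used finite optimal control to prove decidability under Schanuel's conjecture.

Few real-time systems have exponential delays only.
Protocols retransmit after a fixed time, watchdogs fire, and requests must be answered within a given period.
Such timeouts are the reason for studying deterministic and stochastic Petri nets~\cite{DSPN}, fixed-delay Markov chains~\cite{fdCTMC}, Markovian timed automata~\cite{CHKM}, and stochastic timed games~\cite{BF}.
It is natural to ask how much of the theory of CTMDPs survives in these models.
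There is some reason for optimism, because a bound on the time horizon makes many problems about timed systems decidable~\cite{ORW}.

Chen et al.~\cite{CHKM} gave Bellman equations and approximation methods for time-bounded reachability in Markovian timed automata.
For stochastic timed games, Bouyer and Forejt~\cite{BF} showed that quantitative reachability is undecidable with two players.
Akshay et al.~\cite{ABKMT} obtained undecidability for one player and four clocks without a time bound, and for two players and five clocks with a time bound.
They conjectured that the time-bounded problem is undecidable for one player, too.
In such reductions, as in the one for two-clock weighted timed games~\cite{GOVW}, a player stores the counters of a machine in clocks by choosing exact delays.
A scheduler of a CTMDP cannot do this.
In our instances, transitions occur at the points of a Poisson process over which it has no influence.

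\paragraph{\bf Contributions.}
We add to CTMDPs one timer, which some transitions restart and which expires after one time unit.
Our first result is that finite optimal control fails.
There is a location in which every optimal scheduler has to alternate between two actions infinitely often (Theorem~\ref{thm:chatter}).

Our second and main result is that time-bounded reachability becomes undecidable (Theorems~\ref{thm:weak} and~\ref{thm:strict}).
This holds for time bound $2$, threshold $\frac12$, and a bounded number of locations, for maximisation and minimisation, and for strict and non-strict comparison.

Third, we transfer the result to two established settings.
Ordinary CTMDPs cannot be model checked exactly against the fixed requirement that every request made in the first two time units is answered within one time unit (Theorem~\ref{thm:response}).
And the conjecture of Akshay et al.\ holds already for one clock (Theorem~\ref{thm:stg}).

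In our reductions, the simulated computation takes place in the value function rather than along a run.
We arrange that the value of a location equals an explicit baseline, except for small dips at times close to $1/N$ for certain integers $N$.
A choice between two locations dips only where both of them dip, which provides conjunction.
The timer lets a location compare the current time with the time of the last restart, which allows us to copy a dip from one point in time to an earlier one.
Infinitely many steps of a machine then fit between the deadline and time $0$.
Two of the ingredients are known: the embedding of signed linear dynamics into Markov models~\cite{AAOW,MSS}, and Conway's encoding of register machines~\cite{Conway}.
The resulting recursive definitions of sets of integers resemble unary conjunctive grammars~\cite{JO}.

\paragraph{\bf Structure of the Paper.}
Section~\ref{sec:opt} shows that CTMDPs with a timeout can solve a class of integral equations.
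Section~\ref{sec:inf} uses a simple system of such equations to refute finite optimal control, and Section~\ref{sec:undec} extends this system to a universal machine.
Sections~\ref{sec:response} and~\ref{sec:stg} treat response properties and stochastic timed games.
Section~\ref{sec:var} discusses variations of the setting.

\section{Preliminaries}

A \emph{CTMDP with a timeout} is a tuple $(L,L_0,G,\act,\rate,\tau,\nu)$, where
\begin{itemize}
\item $L$ is a finite set of locations and $L_0\subseteq L$ is a set of \emph{restart locations},
\item $G\subseteq L$ is a goal region that cannot be left,
\item $\act$ is a finite set of actions,
\item $\rate:L\times\act\times L\to\Q_{\geq0}$ gives the transition rates,
\item $\tau:L\to L$ is the \emph{timeout map}, and
\item $\nu$ is a rational initial distribution.
\end{itemize}
An action $\alpha$ is enabled in $l$ if $\sum_{l'}\rate(l,\alpha,l')>0$, and every location has an enabled action.
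The timer starts at time $0$.
It is restarted by every transition that enters $L_0$, including self-loops.
When it has run for one time unit without a restart, a \emph{timeout} occurs: the current location $l$ is replaced by $\tau(l)$, and the timer starts again.
Ordinary CTMDPs are the case in which $\tau$ is the identity.

The models we construct are \emph{uniform}: all enabled actions have the same total rate $\lambda$.
Transitions then occur at the points of a Poisson process of rate $\lambda$.

\paragraph{\bf Paths and Schedulers.}
A timed path $\pi$ records the initial location and the transitions and timeouts so far, with their times and actions.
A scheduler $\Sch$ is a Borel measurable map from a timed path and the current time to a distribution over the enabled actions.
These are the late schedulers of~\cite{NSK,RS}.
If a transition occurs at time $b$ after a path $\pi$ that ends in $l$, then an action $\alpha$ is drawn from $\Sch(\pi,b)$, and the successor is $l'$ with probability $\rate(l,\alpha,l')/\lambda$.

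\paragraph{\bf Finite Control.}
We call $\Sch$ \emph{finite} if, for every path $\pi$, the function $t\mapsto\Sch(\pi,t)$ is piecewise constant with finitely many pieces up to the time bound.
This is more liberal than the cylindrical schedulers of~\cite{RS}, because the switching points may depend on the whole history, and in particular on the timer.

\paragraph{\bf Time-Bounded Reachability.}
For a time bound $t_{\max}$, let $\prob_\Sch$ be the probability that $G$ is reached by time $t_{\max}$ under $\Sch$.
For ${\bowtie}\in\{\geq,>,\leq,<\}$ and a rational $\theta$, the \emph{threshold problem} asks whether some scheduler satisfies $\prob_\Sch\bowtie\theta$.

\section{Optimal Scheduling with a Timeout}\label{sec:opt}

The future of the process depends on the location $l$, the time $a$ at which the timer was last started, and the current time $t$.
If no transition intervenes, the process stays in $l$ until
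\[
u(a)=\min\{a+1,t_{\max}\}.
\]
Let $V_l(a,t)$, for $0\leq a\leq t\leq u(a)$, be the optimal probability of reaching $G$ in time, where $\opt\in\{\max,\min\}$.
Conditioning on the next event suggests that $V_l=1$ for $l\in G$, and that otherwise
\begin{equation}\label{eq:bellman}
\begin{split}
V_l(a,t)={}&\int_t^{u(a)}e^{-\lambda(b-t)}\opt_{\alpha}\sum_{l'}\rate(l,\alpha,l')\,V_{l'}(a_{l'},b)\,db\\
&+[a+1\leq t_{\max}]\;e^{-\lambda(a+1-t)}\,V_{\tau(l)}(a+1,a+1).
\end{split}
\end{equation}
Here $\alpha$ ranges over the enabled actions, $a_{l'}$ is $b$ if $l'\in L_0$ and $a$ otherwise, and $[\cdot]$ is $1$ if the condition holds and $0$ if not.

\begin{lemma}\label{lem:bellman}
In a uniform CTMDP with a timeout, $V$ is the unique bounded measurable solution of these equations.
A scheduler is optimal if, and only if, it almost surely uses an action that attains the optimum in~\eqref{eq:bellman} at every transition taken outside of $G$ before $t_{\max}$.
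In particular, optimal schedulers exist.
\end{lemma}

The argument is standard and can be found in Appendix~\ref{app:bellman}.

From now on $t_{\max}=2$, and we abbreviate $u(a)$ by $u$.
It is easier to design equations if we may use negative numbers and polynomials, and may ignore the exponential factors.
We therefore introduce an intermediate language.

A \emph{kernel} is a polynomial $P(u,t)$ with rational coefficients and $P(u,u)=0$.
A \emph{signal system} has finitely many unknown functions $x_i:[0,2]\to\mathbb R$, its \emph{signals}, and one equation
\begin{equation}\label{eq:signal}
x_i(a)=P_i(u,a)+\sum_j w_{ij}\int_a^u\max O_{ij}\;db
\end{equation}
for each of them.
In this equation, $P_i$ is a kernel, the sum is finite and possibly empty, and the weights $w_{ij}$ are positive rationals.
Each $O_{ij}$ is a finite non-empty set of \emph{options}.
An option is either $x_k(b)$ for a signal $x_k$, or $P(u,b)$ for a kernel $P$.
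Sums and positive rational multiples of right-hand sides are again right-hand sides.

\begin{lemma}\label{lem:picard}
A signal system has a unique continuous solution.
It is the uniform limit of the iteration of~\eqref{eq:signal} that starts from the zero functions.
The solution is Lipschitz continuous, and a Lipschitz constant can be computed.
\end{lemma}

\begin{proof}
Let $w\geq1$ bound all sums $\sum_jw_{ij}$.
The right-hand sides map continuous functions to continuous functions.
As $w\int_a^\infty e^{-2wb}db=\frac12e^{-2wa}$, this map contracts the norm $\max_i\sup_a e^{2wa}|x_i(a)|$ by the factor $\frac12$.
Banach's theorem gives the first two claims, together with a computable bound on the solution.
On the right of~\eqref{eq:signal}, $a$ occurs only in polynomials in $a$ and $u(a)$ and in the limits of integrals with bounded integrands.
This yields the Lipschitz constant.
\qed
\end{proof}

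\begin{theorem}\label{thm:real}
Given a signal system and one of its signals $h$, we can construct a uniform CTMDP with a timeout whose maximal reachability probability for $t_{\max}=2$ is $\frac12+\kappa h(0)$ for some $\kappa>0$.
We can also construct one whose minimal reachability probability is $\frac12-\kappa h(0)$.
The number of locations is bounded in terms of the number of signals and the number and degrees of the kernels.
\end{theorem}

\begin{proof}
We use an absorbing goal location $\top$, an absorbing non-goal location $\bot$, and a number of \emph{inner} locations.
Every inner location $l$ has a rational \emph{bias} $\chi_l$.
Under every action, it moves to $\top$ with rate $1+\varepsilon\chi_l$ and to $\bot$ with rate $1-\varepsilon\chi_l$.
Its transitions to inner locations are described below.
They are padded to the total rate $\lambda-2$ by a transition to an inner location $\odot$, which has bias $0$ and no inner successor but itself.

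There are two types of inner locations.
A \emph{timed} location has $\tau(l)=\odot$.
An \emph{untimed} location has $\tau(l)=l$, and all of its inner successors are untimed.
The location $\odot$ is untimed.

If all biases were $0$, every inner location would have the value
\[
\beta(t)=\tfrac12\big(1-e^{-2(2-t)}\big).
\]
We look for a solution of~\eqref{eq:bellman}, with $\opt=\max$ and $\varepsilon>0$, of the form
\begin{equation}\label{eq:ansatz}
V_l(a,t)=\beta(t)+\varepsilon e^{-\lambda(2-t)}y_l(a,t).
\end{equation}
Call
\[
I_l(a,b)=\chi_le^{\lambda(2-b)}+\max_\alpha\sum_{l'\text{ inner}}\rate(l,\alpha,l')\,y_{l'}(a_{l'},b)
\]
the \emph{gain} of $l$.
Subtracting the equation for $\beta$ from~\eqref{eq:bellman} shows that~\eqref{eq:ansatz} is a solution provided that $y_\odot=0$, that $y_l$ does not depend on $a$ for untimed $l$, and that
\begin{equation}\label{eq:y}
y_l(a,t)=\int_t^{u}I_l(a,b)\,db\quad(l\text{ timed}),\qquad
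y_l(a,t)=\int_t^{2}I_l(a,b)\,db\quad(l\text{ untimed}).
\end{equation}
The padding does not contribute to any gain.

\emph{Constants.}
Take untimed locations $n_+$ and $n_-$ with biases $-\lambda$ and $\lambda$ and no inner transitions apart from the padding.
Then $y_{n_\pm}=\pm(1-e^{\lambda(2-t)})$.
Giving a location a transition of rate $w$ to $n_\pm$, and adding $\pm w$ to its bias, adds the constant $\pm w$ to its gain.

\emph{Polynomials.}
Every rational polynomial $q(b)$ is the gain of an untimed location with a single action.
This follows by induction on the degree from $q(b)=q(2)+\int_b^2-q'(t)\,dt$: we combine the constant $q(2)$ with a transition of rate $1$ to an untimed location with gain $-q'$.

Likewise, every rational polynomial $Q(u,b)$ is the gain of a timed location with a single action.
Write $Q(u,b)=Q(b,b)+P(u,b)$.
Then $P$ is a kernel, so $P(u,b)=\int_b^u-\partial_tP(u,t)\,dt$.
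We realise the summand $Q(b,b)$ as before.
If $P\neq0$, we add a transition of rate $1$ to a timed location with gain $-\partial_tP$, which exists by induction on the total degree.

In particular, each kernel $P$ has a timed location $l_P$ with $y_{l_P}(a,t)=P(u,t)$.
None of the locations introduced so far is a restart location.

\emph{Signals.}
For each signal $x_i$ we add a timed restart location $l_{x_i}$.
It gets the bias of $l_{P_i}$ and its inner transitions, except for the padding.
An action of $l_{x_i}$ selects one option from each set $O_{ij}$, and adds a transition of rate $w_{ij}$ to the location of the selected signal or kernel.
Using the solution of the signal system, we put
\[
y_{l_{x_i}}(a,t)=P_i(u,t)+\sum_jw_{ij}\int_t^u\max O_{ij}\;db .
\]
Then $y_{l_{x_i}}(b,b)=x_i(b)$.
A transition to $l_{x_k}$ restarts the timer and thus contributes $x_k(b)$, times its rate, to a gain.
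A transition to $l_P$ keeps the timer running and contributes $P(u,b)$, times its rate.
Hence~\eqref{eq:y} holds.

Apart from the padding, no rate between inner locations depends on $\lambda$ or $\varepsilon$.
We can therefore first choose an integer $\lambda\geq4$ for which the padding is non-negative, and then a rational $\varepsilon>0$ with $\varepsilon|\chi_l|\leq1$ for all $l$.
By Lemma~\ref{lem:bellman}, \eqref{eq:ansatz} is the value.

\emph{The threshold.}
Add a non-restart location $k$ with rate $4$ to $\bot$, a self-loop of rate $\lambda-4$, and $\tau(k)=\top$.
Its value at time $0$ is $e^{-4}$.
We start in $l_h$, $k$, and $\top$ with probabilities $\frac12$, $\frac14$, and $\frac14$.
As $\beta(0)=\frac12(1-e^{-4})$, the value is $\frac12+\frac12\varepsilon e^{-2\lambda}h(0)$.

If we replace $\varepsilon$ by $-\varepsilon$, the same functions $y_l$ solve the equations for $\opt=\min$.
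\qed
\end{proof}

\section{Infinite Optimal Control}\label{sec:inf}

We now program with signals.
In this section all signals are non-positive, and we think of a signal as being true where it is negative.
A sum of signals is then a disjunction, and a maximum is a conjunction.
What is missing is a way to make the truth at time $a$ depend on a prescribed set of later times.

A \emph{window} $W$ is a pair of rational polynomials $\varphi^-,\varphi^+$ with
\[
a\leq\varphi^-(a)\leq\varphi^+(a)\leq a+1\quad\text{on }[0,1],\qquad\text{and}\qquad\varphi^-(1)=\varphi^+(1).
\]
We write $W(a)$ for the open interval $(\varphi^-(a),\varphi^+(a))$ if $a\leq1$, and put $W(a)=\emptyset$ if $a>1$.
The kernel
\[
\ell_W(u,b)=(u-b)\big(b-\varphi^-(u-1)\big)\big(b-\varphi^+(u-1)\big)
\]
is negative at a point $b\in[a,u]$ if, and only if, $b\in W(a)$.
If we offer it to the scheduler as an alternative to some signals, it hides their dips outside of the window.
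Accordingly, we define the \emph{gate}
\[
\gate W(x_1,\ldots,x_k)(a)=\int_a^u\Big(\max\{\ell_W(u,b),x_1(b),\ldots,x_k(b)\}-\max\{\ell_W(u,b),0\}\Big)db .
\]
A maximising scheduler cannot subtract a maximum.
The point of the definition is that the subtracted term integrates to a polynomial.

\begin{lemma}\label{lem:gate}
Gates are right-hand sides of the form~\eqref{eq:signal}.
For continuous non-positive $x_1,\ldots,x_k$, the function $x=\gate W(x_1,\ldots,x_k)$ has the following properties.
\begin{enumerate}
\item We have $x\leq0$, and $x(a)<0$ if, and only if, $x_1,\ldots,x_k$ are all negative at some common point of $W(a)$.
\item If $x_1,\ldots,x_k$ and $\ell_W(u,\cdot)$ are $\Lambda$-Lipschitz on $[a,u]$, and are all at most $-d<0$ at some $b\in[a,u]$, then $x(a)\leq-d^2/(2\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the kernel
\[
C(u,t)=\int_t^u\ell_W(u,b)\,db-(u-t)\int_{\varphi^-(u-1)}^{\varphi^+(u-1)}\ell_W(u,b)\,db .
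\]
For $a\leq1$ we have $u-a=1$, and for $a\geq1$ the second integral vanishes.
In both cases $C(u,a)=\int_a^u\max\{\ell_W,0\}\,db$, which proves the first claim.

The integrand of the gate is continuous and non-positive.
It is negative exactly where $\ell_W$ and all $x_i$ are negative.
This gives property~1.
For property~2, note that $\ell_W(u,u)=0$ implies $b+d/\Lambda\leq u$.
At $b'\in[b,b+d/\Lambda]$, the integrand is at most $-d+\Lambda(b'-b)$.
\qed
\end{proof}

We represent a number $N$ by the time $1/N$.
Larger numbers are thus earlier times, and a gate can derive facts about a number from facts about smaller ones.

\begin{lemma}\label{lem:window}
Let $f(N)=N-1$, or let $f(N)=N/c$ for a rational $c\geq2$, and put $\psi(a)=1/f(1/a)$.
There is a window $W$ such that, for all sufficiently small $a>0$,
\begin{enumerate}
\item every $b\in W(a)$ satisfies $|1/b-f(1/a)|\leq2a^2$, and
\item $\psi(a)\in W(a)$ and $\ell_W(u,\psi(a))\leq-a^9$.
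\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi(a)=a/(1-a)$ or $\psi(a)=ca$.
Let $J$ be the Taylor polynomial of degree $4$ of $(\psi(a)-a)/(1-a)$ at $0$.
Its lowest term is $a^2$ or $(c-1)a$.
Hence $J(a)-a^4+Ka^5\geq0$ holds on $[0,1]$ for a large integer $K$.
Put
\[
q^\pm(a)=\big(J(a)\pm a^4+Ka^5\big)(1-a^5)^M .
\]
The first factor vanishes at $0$, so $0\leq q^-\leq q^+\leq1$ holds on $[0,1]$ for a large integer $M$.
Thus $\varphi^\pm(a)=a+(1-a)q^\pm(a)$ is a window, and
$\varphi^\pm(a)=\psi(a)\pm a^4+O(a^5)$.

For small $a$ and $b\in W(a)$, we get $|1/b-1/\psi(a)|\leq2a^4/(b\,\psi(a))\leq2a^2$.
Also, $\psi(a)\in W(a)$ and $\ell_W(u,\psi(a))=-a^8+O(a^9)$.
\qed
\end{proof}

We write $W_-$ for this window if $f(N)=N-1$, and $W_c$ if $f(N)=N/c$.

\paragraph{\bf Counting.}
Fix a modulus $m\geq2$ and a rational tolerance $0<\eta\leq\frac14$.
Choose $n_0\geq5$ such that $2/(n_0-1)\leq\eta$, and such that the conclusions of Lemma~\ref{lem:window} hold for $a\leq1/(n_0-1)$ for the finitely many windows we use.
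Let $N_0\geq n_0$ be an integer.

We first create a signal that is true only around $1/N_0$.
The signal
\[
\sigma(a)=(u-a)(u-a-1)
\]
vanishes on $[0,1]$ and is negative on $(1,2)$.
Let $a_1=1/(N_0+\eta)$ and $a_2=1/(N_0-\eta)$, and let $W_{\rm in}$ be given by
\[
\varphi^-(a)=a,\qquad\varphi^+(a)=1+a(1-a)(a-a_1)(a_2-a).
\]
This is a window, because $|(a-a_1)(a_2-a)|\leq1$ on $[0,1]$.
It extends beyond $1$ exactly for $a\in(a_1,a_2)$.
Hence $\iota=\gate{W_{\rm in}}(\sigma)$ is negative exactly where $|1/a-N_0|<\eta$.
For each residue $r\in\Z_m$, we now define
\begin{equation}\label{eq:ruler}
z_r=[N_0\equiv r]\cdot\gate{W_{\rm in}}(\sigma)+\gate{W_-}(z_{r-1}).
\end{equation}

\begin{lemma}\label{lem:ruler}
The signals $z_r$ are non-positive.
For every integer $N\geq N_0$ with $N\equiv r$, we have $z_r(1/N)<0$.
Conversely, $z_r(a)<0$ implies $|1/a-N|<2\eta$ for such an integer $N$.
\end{lemma}

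\begin{proof}
Put $\eta_N=2\eta-2/(N-1)$, so that $\eta\leq\eta_N<2\eta$ for $N\geq N_0$.
We show that all iterates from Lemma~\ref{lem:picard} are non-positive and satisfy the last claim with $\eta_N$ in place of $2\eta$.
The limit inherits this, because it vanishes wherever all iterates do.

The first summand of~\eqref{eq:ruler} has these properties.
If the second summand is negative at $a$, then there are $b\in W_-(a)$ and an integer $N\geq N_0$ with $N\equiv r-1$ and $|1/b-N|<\eta_N$.
As $W_-(0)=\emptyset$, we have $0<a<b<1/(N-\frac12)$.
Lemma~\ref{lem:window} applies and yields
\[
|1/a-(N+1)|<\eta_N+2a^2\leq\eta_N+\frac2{N(N-1)}=\eta_{N+1}.
\]
Finally, $z_r(1/N)<0$ follows by induction on $N$, since $1/(N-1)\in W_-(1/N)$.
\qed
\end{proof}

\begin{theorem}\label{thm:chatter}
There is a CTMDP with a timeout in which no finite scheduler is optimal for maximal time-bounded reachability.
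Every optimal scheduler switches infinitely often while it waits for the first transition.
The same holds for minimal time-bounded reachability.
\end{theorem}

\begin{proof}
Take $m=2$ and $h(a)=\int_a^u\max\{z_0(b),z_1(b)\}\,db$, and apply Theorem~\ref{thm:real}.
The location $l_h$ has two actions, and their gains at time $b$ differ by $z_0(b)-z_1(b)$.
By Lemma~\ref{lem:ruler}, this continuous function is negative at $1/N$ for even $N\geq N_0$ and positive for odd $N\geq N_0$.
The process starts in $l_h$ with positive probability, and the time of its first transition has a positive density.
By Lemma~\ref{lem:bellman}, an optimal scheduler must therefore, on the path that consists of $l_h$ alone, choose one action almost everywhere near $1/N$ for even $N$, and the other for odd $N$.
\qed
\end{proof}

\section{Undecidability}\label{sec:undec}

The signals $z_r$ do two things for us.
They test divisibility, and they remove rounding errors: a conjunction with $z_r$ cuts a true interval back to a small neighbourhood of an integer.
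This is enough to run a register machine.

We recall the encoding of Conway~\cite{Conway}.
Fix a register machine for which it is undecidable whether it halts from a given configuration~\cite{Minsky}.
Assign distinct primes to its control states and registers, let $m$ be their product, and take one further, large prime.
A configuration is encoded by the product of the prime of its control state, the register primes raised to the register contents, and an arbitrary power of the extra prime.
The residue of a code modulo $m$ determines the control state and the outcomes of all zero tests.
A step of the machine, combined with a multiplication by the extra prime, therefore multiplies the code by a rational that depends only on this residue.

This gives us a set $R\subseteq\Z_m$ and rationals $c_r\geq2$ for $r\in R$ such that
\[
g(N)=c_rN\qquad\text{for }N\equiv r\in R
\]
is a partial function on the positive integers, and such that it is undecidable whether the \emph{orbit} $N_0,g(N_0),g(g(N_0)),\ldots$ of a given $N_0$ is finite.
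The orbit is finite if, and only if, it contains a number whose residue is not in $R$.
Using the extra prime, we may assume that $N_0$ exceeds any fixed bound.

Let $c$ be an integer with $c\geq c_r$ for all $r\in R$, and let $\eta=1/(6c)$.
We add the following signal to~\eqref{eq:ruler}:
\begin{equation}\label{eq:orbit}
s=\gate{W_{\rm in}}(\sigma)+\sum_{r\in R}\gate{W_{c_r}}(s,z_r).
\end{equation}
The windows $W_-$ and $W_{c_r}$ and the number $n_0$ do not depend on $N_0$.

\begin{lemma}\label{lem:orbit}
The signal $s$ is non-positive.
For every $N$ in the orbit of $N_0$, we have $s(1/N)<0$.
Conversely, $s(a)<0$ implies $|1/a-N|<\frac12$ for some $N$ in the orbit.
\end{lemma}

\begin{proof}
We again prove the first and the last claim for all iterates.
Suppose that the summand for $r$ is negative at $a$.
Then $a>0$, and the previous iterates of $s$ and $z_r$ are both negative at some $b\in W_{c_r}(a)$.
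So $1/b$ is at distance less than $\frac12$ from a member $N$ of the orbit, and at distance less than $2\eta$ from an integer with residue $r$.
These two integers coincide.
Lemma~\ref{lem:window} gives
\[
|1/(c_ra)-N|<2\eta+2a^2\leq3\eta ,
\]
and hence $|1/a-g(N)|<3c\eta=\frac12$.

The second claim follows by induction along the orbit from Lemma~\ref{lem:ruler}, because $1/N\in W_{c_r}(1/g(N))$ for $N\equiv r$.
\qed
\end{proof}

\begin{theorem}\label{thm:weak}
The threshold problems for $\geq$ and for $\leq$ are undecidable for uniform CTMDPs with a timeout.
This holds for $t_{\max}=2$, $\theta=\frac12$, and a fixed bound on the number of locations.
\end{theorem}

\begin{proof}
Let $h(a)=\sum_{r\notin R}\int_a^u\max\{s(b),z_r(b)\}\,db$.
Then $h(0)\leq0$, and $h(0)<0$ if, and only if, $s$ and some $z_r$ with $r\notin R$ are negative at a common point.
By Lemmas~\ref{lem:ruler} and~\ref{lem:orbit}, this means that the orbit is finite.

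Apply Theorem~\ref{thm:real}.
As optimal schedulers exist, the answer to either threshold problem is positive exactly if the orbit is infinite.
The number of signals and the number and degrees of the kernels are bounded independently of $N_0$.
\qed
\end{proof}

\paragraph{\bf Strict Thresholds.}
The problem considered in~\cite{MSS} asks whether the maximal probability is \emph{greater} than a threshold.
For this problem, halting has to increase the value, whereas dips can only decrease it.
We therefore create a tiny positive signal, and let the machine suppress it for as long as it runs.
This requires an estimate on the depth of the dips.

Let $W_{\rm run}$ be the window with $\varphi^-(a)=a$ and $\varphi^+(a)=1-(1-a)^{2c+2}$.
We take $n_0$ large enough that $\varphi^+(a)\geq(2c+1)a$ for $a\leq1/n_0$, and put $\varrho=\gate{W_{\rm run}}(s)$.

\begin{lemma}\label{lem:depth}
If the orbit is finite, then $\varrho$ vanishes near $0$.
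From $N_0$, we can compute a rational $\gamma\in(0,\frac12]$ such that, if the orbit is infinite,
\[
\varrho(a)\leq-\Gamma(a)\quad\text{for }0<a\leq\frac1{2N_0},\qquad\text{where }\Gamma(a)=\gamma^{3^{1/a}}.
\]
\end{lemma}

\begin{proof}
If the orbit is finite, then $s$ vanishes near $0$, and so does $\varrho$, as $\varphi^+(0)=0$.

Compute a Lipschitz constant $\Lambda\geq1$ for $s$, the $z_r$, and the functions $\ell_W(u,\cdot)$ of our windows.
Choose a positive rational $\gamma$ below both $1/(2\Lambda)$ and the computable positive number $|\iota(1/N_0)|$.

Consider a gate with window $W$ and inputs among $s$ and the $z_r$, at a time $0<a\leq1/N_0$.
Suppose that some $b\in W(a)$ satisfies $1/b\leq1/a-1$ and $\ell_W(u,b)\leq-a^9$, and that all inputs are at most $-\Gamma(b)$ at $b$.
The number $d=\gamma^{3^{1/a-1}}$ is at most $\Gamma(b)$.
It is also at most $a^9$, because $\gamma\leq\frac12$ and $1/a\geq5$.
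By Lemma~\ref{lem:gate}, the value of the gate at $a$ is at most
\begin{equation}\label{eq:step}
-\gamma d^2\leq-\Gamma(a).
\end{equation}
With~\eqref{eq:step} and Lemma~\ref{lem:window}, the inductions in Lemmas~\ref{lem:ruler} and~\ref{lem:orbit} show that $z_r(1/N)\leq-\Gamma(1/N)$ for $N\geq N_0$ with $N\equiv r$, and that $s(1/N)\leq-\Gamma(1/N)$ for $N$ in the orbit.

Now let the orbit be infinite, and let $0<a\leq1/(2N_0)$.
Take the last $N$ in the orbit for which $b=1/N$ is at least $2a$.
Then $b<2ca$, and thus $b\in W_{\rm run}(a)$ and
\[
\ell_{W_{\rm run}}(u,b)=(u-b)(b-a)(b-\varphi^+(a))\leq-\tfrac12a^2\leq-a^9 .
\]
As $1/b\leq1/a-1$, we can apply~\eqref{eq:step} once more.
\qed
\end{proof}

\begin{lemma}\label{lem:flat}
Given $N_0$ and $\gamma$, we can construct a signal $\delta\geq0$ that vanishes on $[1/(2N_0),2]$, satisfies $\delta\leq\Gamma$ on $(0,2]$, and is positive at points arbitrarily close to $0$.
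The degrees of the kernels do not depend on $N_0$ or $\gamma$.
\end{lemma}

\begin{proof}
Let $\varphi(a)=a+a^3(1-a)$.
This is an increasing bijection of $[0,1]$ with $|\varphi'|\leq2$, and $\varphi(a)>a$ on $(0,1)$.
Let $\ell(u,b)=(u-b)(b-\varphi(u-1))$, and define
\begin{align*}
\omega(a)&=\Gamma\big(\tfrac1{4N_0}\big)\,(u-a)\big(a-\tfrac1{4N_0}\big)\big(\tfrac1{2N_0}-a\big),\\
\delta(a)&=\frac1{20}\int_a^u\Big(\max\{\delta(b),\omega(b),\ell(u,b),-\ell(u,b)\}-|\ell(u,b)|\Big)\,db .
\end{align*}
These equations have the form~\eqref{eq:signal}.
Indeed, as in Lemma~\ref{lem:gate}, $\int_a^u|\ell|\,db$ is the value at $t=a$ of the kernel $\int_t^u\ell\,db-2(u-t)\int_{u-1}^{\varphi(u-1)}\ell\,db$.

The signal $\omega$ is positive exactly on $(\frac1{4N_0},\frac1{2N_0})$, it is $\frac14$-Lipschitz, and it satisfies $\omega\leq\Gamma$.
With $\bar\delta=\max\{\delta,\omega\}$, the integrand above is $\max\{0,\bar\delta(b)-|\ell(u,b)|\}$.
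Hence $0\leq\delta(a)\leq\frac1{20}\sup_{b\geq a}\bar\delta(b)$.
It follows that $\bar\delta\leq1$, and that $\bar\delta=0$ on $[1/(2N_0),2]$.
Since $|\partial_u\ell|\leq3$ on the domain of integration, $\delta$ has the Lipschitz constant $(3+2)/20=\frac14$, and so has $\bar\delta$.

Let $0<a<1/(2N_0)$.
The integrand vanishes unless $b<1/(2N_0)$, and for such $b$ we have $|\ell(u,b)|\geq\frac12|b-\varphi(a)|$.
The integrand is therefore at most $\max\{0,\bar\delta(\varphi(a))-\frac14|b-\varphi(a)|\}$, which gives
\[
\delta(a)\leq\bar\delta(\varphi(a))^2 .
\]
Moreover, $1/a-1/\varphi(a)\leq a\leq\frac12$ implies $\Gamma(\varphi(a))^2\leq\Gamma(a)$.
We obtain $\bar\delta(a)\leq\Gamma(a)$ by induction on the number of applications of $\varphi$ that take $a$ into $[1/(2N_0),1]$.

Finally, $\ell$ vanishes at $b=\varphi(a)$, so $\bar\delta(\varphi(a))>0$ implies $\delta(a)>0$.
Thus $\delta$ is positive at all iterated preimages of $1/(3N_0)$ under $\varphi$, and these converge to~$0$.
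\qed
\end{proof}

\begin{theorem}\label{thm:strict}
The threshold problems for $>$ and for $<$ are undecidable for uniform CTMDPs with a timeout.
This holds for $t_{\max}=2$, $\theta=\frac12$, and a fixed bound on the number of locations.
\end{theorem}

\begin{proof}
Adding the right-hand sides for $\varrho$ and $\delta$ defines the signal $x=\varrho+\delta$.
By Lemmas~\ref{lem:depth} and~\ref{lem:flat}, $x$ is non-positive if the orbit is infinite, and it is positive somewhere in $(0,1)$ if the orbit is finite.
For $h(a)=\int_a^u\max\{0,x(b)\}\,db$, we thus have $h(0)>0$ exactly if the orbit is finite.
Now apply Theorem~\ref{thm:real}.
\qed
\end{proof}

\section{Bounded Response in Ordinary CTMDPs}\label{sec:response}

The timer can be moved from the model to the specification.
Consider an ordinary CTMDP whose locations are labelled with subsets of $\{\mathit{req},\mathit{ack}\}$.
The start of a run and each of its transitions is an event, which carries the labels of the location entered.
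We use the formula
\[
\Phi=\Box_{[0,2]}\big(\mathit{req}\rightarrow\Diamond_{(0,1]}\,\mathit{ack}\big)
\]
of metric interval temporal logic~\cite{AFH}, interpreted over events.
It says that every request up to time $2$ is followed by an acknowledgement within one time unit.

A timeout now decides the outcome, instead of leading to the neutral location~$\odot$.
We compensate for this by making the probability of a timeout independent of the scheduler.

\begin{theorem}\label{thm:response}
For each ${\bowtie}\in\{\geq,>,\leq,<\}$, it is undecidable whether, for a given finite labelled CTMDP and a given rational $\theta$, some scheduler satisfies $\Phi$ with probability ${}\bowtie\theta$.
\end{theorem}

\begin{proof}
We change the padding in the proof of Theorem~\ref{thm:real}.
There are three classes of inner locations: restart locations (which are timed), other timed locations, and untimed locations.
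We provide a padding location with bias $0$ in each class, whose inner transitions consist of padding only.
For a large integer $\rho$ and $\lambda=3\rho+2$, we pad every action of every timed location so that it has total rate $\rho$ into each class.
Untimed locations are padded with $\odot$ as before.

Restart locations and $\top$ are labelled $\{\mathit{req},\mathit{ack}\}$.
Untimed locations and $\bot$ are labelled $\{\mathit{ack}\}$, and the other timed locations have no label.
From $\top$, we move on to an unlabelled absorbing location.
Thus $\Phi$ fails exactly if $\top$ is entered by time $2$, or if a restart at a time $a\leq2$ is not followed by an acknowledgement by time $a+1$.

In timed locations, acknowledgements occur with rate $\mu=2\rho+2$ under all actions.
The optimal probability of violating $\Phi$ therefore satisfies~\eqref{eq:bellman}, except that the last summand is $e^{-\lambda(u-t)}e^{-\mu(a+1-u)}$ for timed locations.
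The proof of Lemma~\ref{lem:bellman} applies unchanged to this terminal payoff.

If all biases are $0$, then all timed locations have the same value $\beta^*(a,t)$ and all actions are equally good, while untimed locations have the value $\beta(t)$.
The terminal payoff does not depend on the biases.
Subtracting the unbiased equations from the biased ones hence gives~\eqref{eq:y} again, with $y_l=0$ for the padding locations.
Starting in $l_h$, the maximal probability of violating $\Phi$ is
\[
\beta^*(0,0)+\varepsilon e^{-2\lambda}h(0).
\]

It remains to turn $\beta^*(0,0)$ into a rational number.
Put $w(t)=\beta^*(2-t,2-t)$ and $F(t)=\rho\,w(t)+\rho\,\beta(2-t)+1$.
Conditioning on the next acknowledgement gives
\[
w(t)=e^{-\mu}+\int_{\max\{0,t-1\}}^te^{-\mu(t-t')}F(t')\,dt' .
\]
So $w(0)=e^{-\mu}$ and $w'(t)=-\mu(w(t)-e^{-\mu})+F(t)-[t>1]\,e^{-\mu}F(t-1)$.
We solve this linear equation first on $[0,1]$, where $w$ is a rational polynomial in $e^{-1}$ and $e^{-t}$, and then on $[1,2]$, where it is a rational polynomial in $e^{-1}$, $t$, and $e^{-(t-1)}$.
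This computes rationals $k_j$ with $\beta^*(0,0)=w(2)=\sum_{j\geq0}k_je^{-j}$, the sum being finite.

For $j\geq1$, a single request at time $0$ that is acknowledged with rate $j$ violates $\Phi$ with probability $e^{-j}$.
An unlabelled location that moves to $\top$ with rate $j/2$ violates $\Phi$ with probability $1-e^{-j}$.
We add the first of these Markov chains if $k_j<0$, and the second if $k_j>0$.
(They contain no choices and need not be uniform.)
We give it the weight $|k_j|$, give $l_h$ the weight $1$, and normalise the weights to obtain the initial distribution.
All powers $e^{-j}$ with $j\geq1$ cancel, and the maximal probability of violating $\Phi$ becomes $\theta'+\kappa h(0)$ for a computable rational $\theta'$ and some $\kappa>0$.
With $-\varepsilon$ in place of $\varepsilon$, the minimal probability is $\theta'-\kappa h(0)$.
The claim follows with $\theta=1-\theta'$ and the signals $h$ from Theorems~\ref{thm:weak} and~\ref{thm:strict}.
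\qed
\end{proof}

\section{Stochastic Timed Games}\label{sec:stg}

A $1\frac12$-player stochastic timed game~\cite{BF,ABKMT} is a timed automaton in which every location either belongs to the player or is stochastic.
In her locations, the player chooses a delay and an edge, subject to the invariant and the guards.
In a stochastic location, the delay is random, and the edge is then drawn from the enabled ones in proportion to their positive integer weights.
We use exponential distributions in the sense of~\cite{ABKMT}.
Each of our stochastic locations either has an exponential delay with a rational rate, or must be left at once.

Our construction fits this model, except that the player may wait.
Forbidding this by an invariant would cost a second clock.
Instead, we make waiting unattractive.

\begin{theorem}\label{thm:stg}
For $1\frac12$-player stochastic timed games with one clock and exponential distributions, it is undecidable whether the player can reach a target within $2$ time units with probability at least $\frac12$.
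The same holds for probability greater than $\frac12$.
\end{theorem}

\begin{proof}
We start from the inner locations, $\top$, and $\bot$ in the proof of Theorem~\ref{thm:real}, and call the clock $\xi$.
Each of these locations becomes a stochastic location with rate $\lambda$ and no invariant, and its edge weights are proportional to its rates.
The edges of a timed location get the guard $\xi\leq1$.
For $\xi>1$, it gets copies of the edges of $\odot$.
As exponential delays are memoryless, this has the same effect as the timeout.

In the location $l_{x_i}$, the rate $w_{ij}$ now leads to a location of the player with invariant $\xi\leq1$.
From there, she has one edge for each option in $O_{ij}$.
Edges to the locations of signals reset $\xi$, and edges to the locations of kernels do not.

In terms of~\eqref{eq:ansatz}, taking such an edge at time $t\leq2$ is worth
\[
\beta(t)+\varepsilon e^{-\lambda(2-t)}x_k(t)\qquad\text{or}\qquad\beta(t)+\varepsilon e^{-\lambda(2-t)}P(u,t),
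\]
and taking it later is worth $0$.
We have $\beta'(t)\leq-e^{-4}$.
By Lemma~\ref{lem:picard}, we can choose $\varepsilon$ so small that all of these functions decrease in $t$.
Assign to a location of the player the best value that she can obtain without delay.
No move of the player increases this value, and an immediate move along a best edge preserves it.
Stochastic moves preserve the value in expectation.
Almost surely, only finitely many moves occur before the deadline.
As in Lemma~\ref{lem:bellman}, \eqref{eq:ansatz} is therefore the value of the game, and it is attained.

We still need a replacement for the location $k$, which used a timeout to reach~$\top$.
Consider two gadgets, in which failed tests lead to $\bot$.
The first waits for one delay of rate $2$, and then moves to $\top$ if $\xi>1$.
It succeeds in time with probability $e^{-2}-e^{-4}$.
The second waits for two delays of rate $2$, tests $\xi\leq1$, and resets $\xi$. It does this twice and then is in $\top$, so it succeeds with probability $(1-3e^{-2})^2$.
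Now
\[
6\beta(0)+6(e^{-2}-e^{-4})+(1-3e^{-2})^2=4 .
\]
The game starts in a stochastic location with invariant $\xi=0$.
It has edges of weights $6$, $6$, $1$, and $5$ to $l_h$, the first gadget, the second gadget, and $\top$.
Its value is $\frac12+\frac13\varepsilon e^{-2\lambda}h(0)$, and we use the signals $h$ from Theorems~\ref{thm:weak} and~\ref{thm:strict}.
\qed
\end{proof}

\section{Variances}\label{sec:var}

We close with a few remarks on neighbouring settings.

\paragraph{Discrete Locations and Games.}
In Section~\ref{sec:stg}, every choice is made in a separate location that is entered by a transition.
If we treat these as discrete locations in the sense of~\cite{RS}, which are passed in zero time, then no continuous location has more than one action.
Early and late schedulers coincide on such models.
Theorems~\ref{thm:weak} and~\ref{thm:strict} thus hold for early schedulers when discrete locations are available, and they hold for continuous-time Markov games with a timeout.

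\paragraph{The Limit Point.}
In Theorem~\ref{thm:chatter}, the switching points accumulate at time $0$.
This is not a boundary effect.
Values depend only on the remaining time and on the age of the timer, so with $t_{\max}=\frac52$ the switching points of the same model accumulate at time $\frac12$.

\paragraph{Approximation.}
Our results concern exact comparison and exact optimality.
They do not conflict with approximation methods such as those of~\cite{CHKM}.

\paragraph{No Timer.}
Our gates rely on the timer to remember one earlier point in time.
The proofs therefore do not apply to plain time-bounded reachability in ordinary CTMDPs.
Whether that problem can be shown decidable without Schanuel's conjecture remains open.

\newpage
\appendix
\section*{\Large Appendix}

\section{The Optimality Equations}\label{app:bellman}

We prove Lemma~\ref{lem:bellman} for $\opt=\max$; the other case is symmetric.

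Observe the process at its transitions and timeouts, and stop it with payoff $1$ when it enters $G$ and with payoff $0$ when the deadline passes.
Let $X_k$ be the triple $(l,a,t)$ after $k$ steps, or the outcome if the process has stopped.
By uniformity, the time of the next step does not depend on the actions chosen while waiting for it.
Only the action in force at that time matters.

Before the deadline there are at most $t_{\max}$ timeouts, and the number of transitions is dominated by a Poisson variable with mean $\lambda t_{\max}$.
Hence there are numbers $p_k\to0$ that bound, for all schedulers and starting triples, the probability that the process has not stopped after $k$ steps.

Let $\mathcal B$ be the operator on bounded measurable functions defined by the right-hand side of~\eqref{eq:bellman}, where every function is extended to the outcomes by their payoffs.
As there are finitely many actions, maximising actions can be selected measurably.
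By induction on $k$, $\mathcal B^kU$ is the maximal expectation of $U(X_k)$.
This implies
\[
\|\mathcal B^kU-\mathcal B^kU'\|_\infty\leq p_k\|U-U'\|_\infty .
\]
Some power of $\mathcal B$ is thus a contraction, and $\mathcal B$ has a unique fixed point $U$.

Fix a scheduler $\Sch$.
Define the \emph{loss} of a transition as $1/\lambda$ times the difference between the maximum in~\eqref{eq:bellman}, evaluated for $U$, and the sum for the action actually used.
All other steps have loss $0$.
Losses are non-negative, and $U=\mathcal BU$ shows that $\mathbb E\,U(X_{k-1})-\mathbb E\,U(X_k)$ is the expected loss of step $k$.
Summing over $k$ and using $p_k\to0$, we obtain
\[
\mathbb E\,U(X_0)-\prob_\Sch=\mathbb E(\text{total loss}).
\]
So $\prob_\Sch\leq\mathbb E\,U(X_0)$, with equality if, and only if, all losses vanish almost surely.
The scheduler that always takes the first maximising action in some fixed order is measurable and has no loss.
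As the argument applies to every starting triple, $U=V$.
\qed

\end{document}
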